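\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\te}{\otimes}
\newcommand{\sus}{\subseteq}
\newcommand{\id}{\mathbf{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[The double bialgebra of hypergraphs from primitive generators]
{Primitive generators for hypergraphs, cointeraction, and the chromatic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.~Ebrahimi-Fard and G.~Fl{\o}ystad proved that restriction and
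extraction-contraction make hypergraphs into a double bialgebra, whose unique
morphism to $\QQ[x]$ is the chromatic polynomial.

We derive both statements from a single cancellation. The alternating sums of
spanning sub-hypergraphs of connected hypergraphs are primitive generators.
They span a subcomodule, and each has chromatic polynomial $x$. On these
generators the required identities are immediate, and no general theory of
double bialgebras is needed.
\end{abstract}

\keywords{hypergraph, double bialgebra, primitive element, chromatic polynomial}
\subjclass[2020]{Primary: 16T30, 05C15; Secondary: 16T10}

\maketitle

\section{Introduction}

We give a short proof of the main theorem of K.~Ebrahimi-Fard and
G.~Fl{\o}ystad \cite{EF}. It concerns the algebra $H$ of finite hypergraphs,
its subalgebra $H^\circ$ of hypergraphs without empty edges, the restriction
coproduct $\Delta$, and the extraction-contraction coproduct $\delta$. The
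theorem has two parts:
\begin{itemize}
\item $(H,\Delta)$ is a comodule bialgebra over $(H^\circ,\delta)$, so that
  $H^\circ$ is a double bialgebra \cite[Prop.~4.3, Thm.~4.4]{EF}.
\item There is exactly one double bialgebra morphism $H^\circ \to \QQ[x]$,
  namely the chromatic polynomial $\chi$ \cite[Thm.~6.4]{EF}.
\end{itemize}

The proof in \cite{EF} uses three bijections. One matches the terms on the two
sides of the cointeraction identity, and the other two decompose colorings by
a union and by a product of color sets. Uniqueness comes from a general
theorem of L.~Foissy \cite[Thm.~3.9]{Fo22}. That theorem can also replace the
work with colorings, as in Foissy's treatment of a closely related double
bialgebra \cite{FoHyp}.

We need neither the bijections nor the general theorem. Instead we change
generators. For a connected hypergraph $h=(E,V)$ let
\[
  p_h=\sum_{F\sus E}(-1)^{|F|}\,(F,V).
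\]
Adding or removing one edge cancels terms in pairs, and leaves
\[
  \Delta(p_h)=p_h\te 1+1\te p_h, \qquad \chi(p_h)=x .
\]
Straight from the definition, $\delta(p_h)$ is a sum of tensors whose right
factors are again such generators. Both parts of the theorem follow formally.
In particular, we never have to restrict a contracted hypergraph, or to color
one.

The primitive elements $p_h$ are known from work of M.~Aguiar and S.~Mahajan
\cite{AM} and of M.~Iovanov and J.~Jun \cite{IJ}, see
Remark~\ref{rem:credit}. Our contribution is to compute $\delta$ on them and
to obtain the whole theorem in this way.

\begin{example}
Let $h$ have $k\geq 1$ vertices, all on one edge, and write $\bullet$ for a
vertex with no edges. Then $p_h=\bullet^k-h$ and $p_\bullet=\bullet$. We find
\[
  \delta(p_h)=\bullet^k\te p_h-h\te p_\bullet ,
\]
and $\chi(p_h)=x$ says that $\chi(h)=x^k-x$.
\end{example}

Section~\ref{sec:hyp} contains the definitions. Section~\ref{sec:gen}
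introduces the generators and carries out the cancellation.
Section~\ref{sec:coint} deduces the cointeraction, and Section~\ref{sec:chrom}
the characterization of the chromatic polynomial.

\section{Hypergraphs and their two coproducts}
\label{sec:hyp}

We set up the objects as in \cite{EF}. Coefficients are taken in a commutative
ring $\kk$, for instance any field. Identity maps are written $\id$.

\subsection{Restrictions, contractions, and colorings}

A \emph{hypergraph} is a map $h$ from a finite set $E$ of edges to the power
set of a finite set $V$ of vertices. We write $h=(E,V)$. Repeated, one-vertex
and empty edges are all permitted, and $E^*$ is the set of non-empty edges.
For $U\sus V$ put $U^c=V\setminus U$ and $E_{|U}=\{e\in E : h(e)\sus U\}$.

For $A\sus E^*$, let $V/A$ be the quotient of $V$ by the equivalence relation
generated by lying on a common edge of $A$. Taking the images of the remaining
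edges gives the \emph{contraction} $h/A=(E\setminus A,V/A)$. Its set of
non-empty edges is $E^*\setminus A$. For disjoint $A,B\sus E^*$ we have
\begin{equation}\label{eq:quot}
  (V/A)/B=V/(A\cup B),
\end{equation}
since a map on $V$ factors through either side exactly when it is constant on
every edge of $A\cup B$.

We call $h$ \emph{connected} if $E=E^*$ and $V/E$ is one point. By
\eqref{eq:quot} with $B=E\setminus A$, every contraction of a connected
hypergraph is connected.

A \emph{coloring} of $h$ with $n$ colors is a map $c:V\to\{1,\dots,n\}$ which
is constant on no edge of $E^*$. Their number is denoted $\chi_{E,V}(n)$.

\subsection{The coproducts}

Let $H$ be the free $\kk$-module on the isomorphism classes of hypergraphs.
Disjoint union is a commutative product $\mu$ on $H$, with unit
$1=(\emptyset,\emptyset)$. The hypergraphs with $E=E^*$ span a subalgebra
$H^\circ$, and each of them is a product of connected ones. The algebra $H$ is
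generated by $H^\circ$ and the hypergraph $z$ with one edge and no vertices.

Define $\Delta:H\to H\te H$ and $\delta:H\to H^\circ\te H$ by
\[
  \Delta(h)=\sum_{U\sus V}(E_{|U},U)\te(E_{|U^c},U^c),
  \qquad
  \delta(h)=\sum_{A\sus E^*}(A,V)\te h/A .
\]
Both send $H^\circ$ into $H^\circ\te H^\circ$. Let $\epsilon_\Delta(h)$ be $1$
if $V=\emptyset$ and $0$ otherwise. On $H^\circ$, let $\varepsilon_\delta(h)$
be $1$ if $E=\emptyset$ and $0$ otherwise. These two maps are clearly algebra
morphisms. So are $\Delta$ and $\delta$, because in a disjoint union subsets
are chosen, and restrictions and contractions formed, in each part separately.

\begin{lemma}\label{lem:delta}
$(H^\circ,\mu,\delta)$ is a bialgebra with counit $\varepsilon_\delta$, and
$\delta$ makes $H$ a left comodule over it.
\end{lemma}

\begin{proof}
This is the usual argument, as in \cite[Prop.~4.3]{EF}. By \eqref{eq:quot},
both $(\delta\te\id)\delta(h)$ and $(\id\te\delta)\delta(h)$ are the sum of
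$(A,V)\te(B,V/A)\te h/(A\cup B)$ over disjoint $A,B\sus E^*$. Applying
$\varepsilon_\delta\te\id$ to $\delta(h)$ keeps only the term $A=\emptyset$.
For $h\in H^\circ$, applying $\id\te\varepsilon_\delta$ keeps only $A=E$. In
both cases the result is $h$.
\end{proof}

\section{Primitive generators}
\label{sec:gen}

We now replace the connected hypergraphs by generators adapted to both
coproducts and to colorings.

\begin{definition}
For a connected hypergraph $h=(E,V)$, set
\[
  p_h=\sum_{F\sus E}(-1)^{|F|}\,(F,V)\ \in H^\circ .
\]
\end{definition}

Note that $\epsilon_\Delta(p_h)=0$ and $\varepsilon_\delta(p_h)=1$.

\begin{proposition}\label{pro:gen}
The elements $p_h$ generate the algebra $H^\circ$. For every connected
$h=(E,V)$ and every $n\geq 0$:
\begin{gather}
  \delta(p_h)=\sum_{A\sus E}(-1)^{|A|}\,(A,V)\te p_{h/A}, \label{eq:sub}\\
  \Delta(p_h)=p_h\te 1+1\te p_h, \label{eq:prim}\\
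  \sum_{F\sus E}(-1)^{|F|}\,\chi_{F,V}(n)=n. \label{eq:count}
\end{gather}
\end{proposition}

\begin{proof}
A connected $h$ equals $\pm p_h$ plus a linear combination of products of
connected hypergraphs with fewer edges. So the $p_h$ generate, by induction on
the number of edges.

By definition $\delta(F,V)=\sum_{F=A\sqcup B}(A,V)\te(B,V/A)$. Multiply by
$(-1)^{|F|}=(-1)^{|A|}(-1)^{|B|}$, sum over $F$, and collect the terms with
the same $A$. This is \eqref{eq:sub}.

The left sides of \eqref{eq:prim} and \eqref{eq:count} are sums over pairs
$(F,c)$, with $F\sus E$ and $c:V\to\{1,\dots,n\}$. For \eqref{eq:prim} we take
$n=2$ and $U=c^{-1}(1)$. Apart from the sign $(-1)^{|F|}$, each term depends
only on the restrictions of $(F,V)$ to the fibers of $c$. In \eqref{eq:prim}
it is their tensor product. In \eqref{eq:count} it is $1$ if none of them has
an edge, and $0$ otherwise.

Fix a non-constant $c$. As $h$ is connected, $c$ is non-constant on some edge
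$e$. This edge lies in no fiber, so the terms for $F$ and $F\cup\{e\}$ cancel,
for each $F\sus E\setminus\{e\}$. Only the constant maps remain. In
\eqref{eq:prim} the two constant maps give $p_h\te 1$ and $1\te p_h$. In
\eqref{eq:count} each of the $n$ constant maps gives $1$, since it is a
coloring of $(F,V)$ exactly when $F=\emptyset$.
\end{proof}

\begin{remark}\label{rem:credit}
Primitive generators obtained by M\"obius inversion over spanning subobjects
occur in \cite{AM} for simple graphs, and in \cite[Sec.~4]{IJ} for
multi-complexes, which generalize hypergraphs. M.~Sanchez \cite{Sa} develops
such inversions for Hopf monoids with a compatible order. Thus generation and
\eqref{eq:prim} are not new. Neither is \eqref{eq:count}, which is the
M\"obius inverse of H.~Whitney's subgraph expansion \cite{Wh}, in its
hypergraph form. We know of no earlier use of \eqref{eq:sub} to establish the
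double bialgebra.
\end{remark}

\section{Cointeraction}
\label{sec:coint}

We prove the first part of the theorem. To say that $(H,\mu,\Delta)$ is a
\emph{comodule bialgebra} over $(H^\circ,\mu,\delta)$ means that both are
bialgebras, that $\delta$ is a coaction and an algebra morphism, and that
\begin{align}
  (\id\te\epsilon_\Delta)\circ\delta&=\eta\circ\epsilon_\Delta,
     \label{eq:co1}\\
  (\id\te\Delta)\circ\delta&=m_{13,2,4}\circ(\delta\te\delta)\circ\Delta .
     \label{eq:co2}
\end{align}
Here $\eta:\kk\to H^\circ$ is the unit, and
$m_{13,2,4}(a\te b\te a'\te b')=aa'\te b\te b'$. When the two algebras
coincide and the coaction is the second coproduct, one has a \emph{double
bialgebra} \cite{Fo22}.

\begin{theorem}[{\cite[Thm.~4.4]{EF}}]\label{thm:coint}
The coaction $\delta$ makes $(H,\mu,\Delta)$ a comodule bialgebra over
$(H^\circ,\mu,\delta)$. Hence $(H^\circ,\mu,\Delta,\delta)$ is a double
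bialgebra.
\end{theorem}

\begin{proof}
After Lemma~\ref{lem:delta}, there remain the coalgebra axioms for
$(\Delta,\epsilon_\Delta)$, and \eqref{eq:co1} and \eqref{eq:co2}. Since
$H^\circ$ is commutative, $m_{13,2,4}$ is an algebra morphism. So all of these
are equalities of algebra morphisms, and we check them on the generators $z$
and $p_h$.

We have $\Delta(z)=z\te z$, $\epsilon_\Delta(z)=1$ and $\delta(z)=1\te z$. So
the coalgebra axioms hold on $z$, both sides of \eqref{eq:co1} give $1$, and
both sides of \eqref{eq:co2} give $1\te z\te z$.

The elements $p_h$ and $p_{h/A}$ are primitive by \eqref{eq:prim}, and
$\epsilon_\Delta$ vanishes on them. So the coalgebra axioms hold on $p_h$. By
\eqref{eq:sub}, both sides of \eqref{eq:co1} send $p_h$ to $0$, and both sides
of \eqref{eq:co2} send it to
\[
  \sum_{A\sus E}(-1)^{|A|}\,(A,V)\te\bigl(p_{h/A}\te 1+1\te p_{h/A}\bigr).
\]
The last statement follows by restricting to $H^\circ$.
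\end{proof}

\begin{remark}
Behind this proof is the standard fact that the symmetric algebra of a
comodule over a commutative bialgebra is a comodule bialgebra. Here the
comodule is the span of the $p_h$.

For simple graphs the two coproducts go back to W.~Schmitt \cite{Sc}, and
their cointeraction is proved in \cite[Sec.~1.4]{FoChrom}. There, as in
\cite{EF}, one expands both sides of \eqref{eq:co2}, matches the summation
indices, and identifies restrictions of contractions with contractions of
restrictions. In the proof above, $\Delta$ is only ever applied to the
generators.
\end{remark}

\section{The chromatic polynomial}
\label{sec:chrom}

We prove the second part of the theorem, and then pass to the other three
double bialgebras in the quartet of \cite{EF}.

\subsection{The morphism to $\kk[x]$}

The algebra $\kk[x]$ is a double bialgebra with
\[
  \Delta(x)=x\te 1+1\te x,\qquad \delta(x)=x\te x,
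\]
the counits being evaluation at $0$ and at $1$ respectively. A \emph{double
bialgebra morphism} is an algebra morphism respecting both coproducts and both
counits.

\begin{theorem}[{cf.~\cite[Thm.~6.4]{EF}}]\label{thm:chrom}
The number $\chi_{E,V}(n)$ is a polynomial in $n$ with integer coefficients.
The map $\chi:(E,V)\mapsto\chi_{E,V}(x)$ is a bialgebra morphism
$(H,\mu,\Delta)\to(\kk[x],\mu,\Delta)$, and it restricts to a double bialgebra
morphism $H^\circ\to\kk[x]$. If $\kk$ is a field of characteristic zero, there
is no other double bialgebra morphism $H^\circ\to\kk[x]$.
\end{theorem}

\begin{proof}
First let $\kk=\ZZ$. The parts of a disjoint union are colored independently,
so counting colorings is a ring morphism $\chi$ from $H$ to the ring of
functions $\NN\to\ZZ$. The latter contains $\ZZ[x]$. By \eqref{eq:count} and
the definition of a coloring,
\[
  \chi(p_h)=x,\qquad \chi(z)=1 .
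\]
So $\chi$ takes values in $\ZZ[x]$. Extending scalars gives an algebra
morphism $\chi:H\to\kk[x]$ with these values, for any $\kk$.

Again it suffices to check generators. Both $z$ and $1$ are group-like for
$\Delta$, and both $p_h$ and $x$ are primitive, so $\chi$ respects $\Delta$
and $\epsilon_\Delta$. It respects $\varepsilon_\delta$ since
$\varepsilon_\delta(p_h)=1$. It respects $\delta$ on $H^\circ$ since, by
\eqref{eq:sub},
\[
  (\chi\te\chi)\,\delta(p_h)=\sum_{A\sus E}(-1)^{|A|}\chi(A,V)\te x
  =\chi(p_h)\te x=x\te x .
\]

Finally, let $\Phi:H^\circ\to\kk[x]$ be any double bialgebra morphism, and put
$f=\Phi(p_h)$. Then $f(x+y)=f(x)+f(y)$ by \eqref{eq:prim}, and
$f(1)=\varepsilon_\delta(p_h)=1$. So $f(n)=n$ for all integers $n\geq 1$. Over
a field of characteristic zero this forces $f=x$, whence $\Phi=\chi$ on
$H^\circ$.
\end{proof}

\begin{remark}
The polynomial $\chi_{E,V}$ goes back to T.~Helgason \cite{Hel}. Its
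characterization by two coproducts originates with Foissy, who proved it for
graphs \cite{FoChrom} and treated general connected double bialgebras in
\cite{Fo22}. Uniqueness does require characteristic zero: in characteristic
$\ell>0$ one may compose $\chi$ with the double bialgebra endomorphism
$x\mapsto x^\ell$.
\end{remark}

\subsection{The quartet}

Transposing the incidence matrix of a hypergraph, exchanging its zeros and
ones, or doing both, defines three linear involutions $\sigma$ of $H$. The
three further double bialgebras of \cite[Sec.~4]{EF} are by definition the
spaces $\sigma(H^\circ)$, with all structure maps conjugated by $\sigma$. Thus
$\sigma$ is an isomorphism of the entire structure, and
Theorems~\ref{thm:coint} and~\ref{thm:chrom} hold for each of them, with
$\chi\circ\sigma$ in place of $\chi$.

\begin{thebibliography}{99}

\bibitem{AM}
M.~Aguiar and S.~Mahajan, \emph{Hopf monoids in the category of species},
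arXiv:1210.3120.

\bibitem{EF}
K.~Ebrahimi-Fard and G.~Fl{\o}ystad, \emph{Eight times four bialgebras of
hypergraphs, cointeractions, and chromatic polynomials}, arXiv:2212.03501.

\bibitem{FoChrom}
L.~Foissy, \emph{Chromatic polynomials and bialgebras of graphs},
arXiv:1611.04303.

\bibitem{Fo22}
L.~Foissy, \emph{Bialgebras in cointeraction, the antipode and the eulerian
idempotent}, arXiv:2201.11974.

\bibitem{FoHyp}
L.~Foissy, \emph{Hopf algebraic structures on hypergraphs and
multi-complexes}, arXiv:2304.00810.

\bibitem{Hel}
T.~Helgason, \emph{Aspects of the theory of hypermatroids}, Hypergraph
Seminar, Lecture Notes in Math., vol.~411, Springer, 1974, 191--213.

\bibitem{IJ}
M.~Iovanov and J.~Jun, \emph{On the Hopf algebra of multi-complexes},
arXiv:1912.10645.

\bibitem{Sa}
M.~Sanchez, \emph{Poset Hopf monoids}, arXiv:2005.13707.

\bibitem{Sc}
W.~Schmitt, \emph{Incidence Hopf algebras}, J. Pure Appl. Algebra \textbf{96}
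(1994), 299--330.

\bibitem{Wh}
H.~Whitney, \emph{A logical expansion in mathematics}, Bull. Amer. Math. Soc.
\textbf{38} (1932), 572--579.

\end{thebibliography}

\end{document}
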